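\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Foliations of $C^0$-integrable twist maps]{A short variational proof of the regularity of the invariant foliation of a $C^0$-integrable twist map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary and self-contained proofs of two theorems of Arnaud and Zavidovique. If the annulus is foliated by continuous graphs, each of them invariant under a $C^1$ symplectic twist diffeomorphism, then
\begin{itemize}
\item the foliation has a $C^1$ generating function, whose transverse derivative semi-conjugates the dynamics of each leaf to a rotation;
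\item the leaves are $\frac12$-H\"older functions of their mean height.
\end{itemize}
The difficult step in the first theorem concerns the rational leaves. We reduce it to comparing the action of an orbit with that of an arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}
Suppose that the annulus $\A=\T\times\R$ is filled with disjoint invariant graphs of a symplectic twist map. We are concerned with two questions.
\begin{itemize}
\item How regularly do these graphs vary in the transverse direction?
\item Which property of twist maps is responsible for this regularity?
\end{itemize}

They come from the Arnol'd--Liouville theorem. For a smooth invariant foliation, the angle variable is obtained by differentiating a generating function across the leaves. Arnaud and Xue \cite{AX} carried out this construction for $C^1$ foliations. But the foliations produced by the absence of conjugate points \cite{CS,AABZ,FL} are only known to be continuous, and it is then unclear that the required derivative exists.

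\begin{defi}
A symplectic twist diffeomorphism\footnote{See subsection \ref{ssnot}.} $f$ is \emph{$C^0$-integrable} if $\A$ has a continuous foliation whose leaves are $f$-invariant graphs. We label each leaf by its mean height: $\Gamma_c$ is the graph of $\eta_c:\T\to\R$, with $\int_\T\eta_c=c$. Thus $(x,c)\mapsto(x,\eta_c(x))$ is a homeomorphism of $\A$, and $\eta_c(x)$ increases with $c$. The \emph{generating function} of the foliation is
$$u(x,c)=\int_0^x\big(\eta_c(t)-c\big)\,dt .$$
\end{defi}

Our main purpose is to give a short proof of the following result.

\begin{theorem}[Arnaud--Zavidovique, {\cite[Theorem 1.1]{AZ}}]\label{TC1}
Let $f$ be a $C^0$-integrable symplectic twist diffeomorphism of class $C^1$. Then $u$ is of class $C^1$ on $\A$, and for every $c\in\R$:
\begin{itemize}
\item the leaf $\Gamma_c$ is the graph of $c+\frac{\partial u}{\partial x}(\cdot,c)$;
\item the map $h_c(x)=x+\frac{\partial u}{\partial c}(x,c)$ is non-decreasing of degree one, and it semi-conjugates $g_c(x)=\pi_1\circ f(x,\eta_c(x))$ to a rotation. More precisely, $h_c\circ g_c=h_c+\rho(c)$, where $\rho(c)$ is the rotation number of $g_c$.
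\end{itemize}
\end{theorem}

The theorem goes back to the preprint \cite{AZ0}; see \cite{AZ2,Z} for its place in weak KAM theory. The only earlier proof that we know is the one written in \cite{AZ}. It interprets the difference quotients of $u$ as invariant measures, namely normalized areas between two leaves. At an irrational leaf, these converge by unique ergodicity. At a rational leaf, one first replaces $f$ by an iterate. We borrow these three ideas.

The real difficulty is that a rational leaf carries many invariant measures, and one has to show that its neighbours select only one. In \cite{AZ}, the slopes of the neighbouring leaves are controlled by Green bundles and the results of \cite{A}. Ergodic decomposition shows that certain curved triangles have equal areas, and estimating these areas gives a first order expansion of $c\mapsto\eta_c$. A second argument, which counts the points of an orbit in an interval, then gives the continuity of $c\mapsto h_c$.

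We replace all of this with one comparison (Proposition \ref{Pkey}). Near a leaf of fixed points, in a suitable coordinate, the action of a sequence is almost proportional to the sum of the squares of its steps. Orbits minimize the action, so on average their steps are almost equal. Their Birkhoff sums are therefore almost Riemann sums. This gives at once the existence and the continuity of $\frac{\partial u}{\partial c}$. The expansion of $c\mapsto\eta_c$, which is not part of Theorem \ref{TC1}, is neither needed nor reproved.

The coordinate in question is the conjugacy computed in \cite{AZ}. It plays the same part here as Lazutkin's coordinate in billiards \cite{L}, or as the power of the curvature that governs best polygonal approximations of a convex curve \cite{MV}. The preliminary Lemmas \ref{Llip}--\ref{Lfix} are known, and we include their short proofs.

The other main result of \cite{AZ} can also be proved in a few lines.

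\begin{theorem}[Arnaud--Zavidovique, {\cite[Theorem 1.2]{AZ}}]\label{THolder}
Under the same hypotheses, for every compact interval $I$ there is a constant $C$ such that
$$\forall a,b\in I,\ \forall x\in\T,\quad |\eta_b(x)-\eta_a(x)|\le C\sqrt{|b-a|}.$$
\end{theorem}

For this one we claim no new idea. Ordered equi-Lipschitz graphs are always $\frac12$-H\"older with respect to the area between them. This remark is familiar in the study of Arnol'd diffusion \cite{CY,CC}, and it applies here directly.

\subsection{Notations and definitions}\label{ssnot}
We write $\T=\R/\Z$, and $\pi_1$ is the first projection of $\A$ or of $\R^2$. Functions and measures on $\T$ are identified with $1$-periodic ones on $\R$.

\begin{defi}
A \emph{symplectic twist diffeomorphism} is a $C^1$ diffeomorphism $f$ of $\A$, isotopic to the identity and preserving $dx\wedge dr$, whose lifts $F=(F_1,F_2)$ to $\R^2$ have the following property: each map $r\mapsto F_1(x,r)$ is an increasing $C^1$ diffeomorphism of $\R$.
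\end{defi}

Apart from calculus and basic measure theory, we use only two textbook facts \cite[Chapter 11]{KH}. Let $g$ be a lift of an orientation preserving circle homeomorphism, and let $\rho=\lim g^n(0)/n$ be its rotation number.
\begin{itemize}
\item If $\rho=p/q$ with $p\in\Z$ and $q\geq1$, then $g^q-p$ has a fixed point.
\item If $\rho$ is irrational, the circle homeomorphism has exactly one invariant probability measure, and this measure has no atom.
\end{itemize}

\subsection{Content of the sections}
\begin{itemize}
\item Section \ref{SC1} is devoted to Theorem \ref{TC1}. It treats in turn the general properties of invariant graphs, the orbits close to a rational leaf, and the differentiation of $u$.
\item Section \ref{SHolder} derives Theorem \ref{THolder} from Lemma \ref{Llip} alone.
\end{itemize}

\section{Proof of Theorem \ref{TC1}}\label{SC1}

Throughout, $F$ is an arbitrary lift of a $C^0$-integrable symplectic twist diffeomorphism $f$. We use $g_c$ also for the lifted map, and set
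$$g_c(x)=F_1\big(x,\eta_c(x)\big),\qquad W_c(x)=\int_0^x\eta_c(t)\,dt=cx+u(x,c).$$
Each $g_c$ is an increasing homeomorphism of $\R$ that commutes with $x\mapsto x+1$. By the twist property, each map $c\mapsto g_c(x)$ is an increasing homeomorphism of $\R$ too.

\subsection{Generalities on invariant graphs}
The map $(x,r)\mapsto(x,F_1(x,r))$ is a $C^1$ diffeomorphism of $\R^2$. So if we write $F(x,r)=(y,R)$, then $r$ and $R$ are $C^1$ functions of $(x,y)$. As $F$ is symplectic, the form $R\,dy-r\,dx$ is closed. It has a $C^2$ primitive $S(x,y)$, the \emph{action}, whose derivatives are invariant under $(x,y)\mapsto(x+1,y+1)$. We have $\partial_{12}S=-1/\partial_rF_1<0$, and
\begin{equation}\label{Egen}
y=g_c(x)\quad\Longrightarrow\quad \eta_c(x)=-\partial_1S(x,y)\ \text{ and }\ \eta_c(y)=\partial_2S(x,y).
\end{equation}

\begin{lemma}[Birkhoff's estimate]\label{Llip}
For $c$ in a compact interval, the functions $\eta_c$ have a common Lipschitz constant. In particular, the maps $g_c^{\pm1}=\pi_1\circ F^{\pm1}(\cdot,\eta_c(\cdot))$ are Lipschitz.
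\end{lemma}

\begin{proof}
Let $x<x'\le x+1$. Since $g_c$ is increasing and $\partial_{12}S<0$, \eqref{Egen} gives
\begin{align*}
\eta_c(x')-\eta_c(x)&\ge \partial_1S\big(x,g_c(x)\big)-\partial_1S\big(x',g_c(x)\big),\\
\eta_c(x')-\eta_c(x)&\le \partial_2S\big(g_c^{-1}(x),x'\big)-\partial_2S\big(g_c^{-1}(x),x\big).
\end{align*}
The points involved lie in a fixed strip around the diagonal, on which the second derivatives of $S$ are bounded.
\end{proof}

The next statement appears in \cite[\S 2.1]{AZ}.

\begin{lemma}\label{Liter}
For every $q\ge1$, $f^q$ is a symplectic twist diffeomorphism.
\end{lemma}

\begin{proof}
Fix $x$ and $r=\eta_a(x)$, and let $1/\kappa$ be a Lipschitz constant of $g_a^{-(q-1)}$. For $b>a$ we have $g_b>g_a$, hence
$$g_b^q(x)-g_a^q(x)\ge g_a^{q-1}\big(g_b(x)\big)-g_a^{q-1}\big(g_a(x)\big)\ge\kappa\big(g_b(x)-g_a(x)\big).$$
For $b<a$ the inequalities are reversed. In other words,
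$$\forall r'\ne r,\quad\frac{\pi_1F^q(x,r')-\pi_1F^q(x,r)}{F_1(x,r')-F_1(x,r)}\ge\kappa .$$
Letting $r'\to r$, we see that $\pi_1F^q(x,\cdot)$ has a positive derivative at $r$. Letting $r'\to\pm\infty$, we see that it is onto.
\end{proof}

We now recall Weierstrass' calibration argument.

\begin{lemma}\label{Lcal}
For every $c$ there is a constant $\alpha(c)$ such that the function
$$D_c(x,y)=S(x,y)+W_c(x)-W_c(y)+\alpha(c)$$
is non-negative, and vanishes exactly when $y=g_c(x)$.
\end{lemma}

\begin{proof}
By \eqref{Egen}, the differential of $D_c$ vanishes along the Lipschitz curve $y=g_c(x)$. So $D_c$ is constant on this curve, and we choose $\alpha(c)$ to make the constant $0$. Given any $(x,y)$, let $a$ be such that $y=g_a(x)$. Then $\partial_2D_c(x,y)=\eta_a(y)-\eta_c(y)$ has the sign of $a-c$, which is the sign of $y-g_c(x)$.
\end{proof}

Let $x_i=g_a^i(x_0)$ be an orbit on any leaf $\Gamma_a$, and let $(y_i)_{0\le i\le n}$ be any sequence with $y_0=x_0$ and $y_n=x_n$. Then, for every $c$,
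\begin{equation}\label{Emin}
\sum_{i=0}^{n-1}D_c(x_i,x_{i+1})\le\sum_{i=0}^{n-1}D_c(y_i,y_{i+1}).
\end{equation}
Indeed, this is clear for $c=a$. As the terms in $W_c$ telescope, changing $c$ adds the same quantity to both sides.

\subsection{Equidistribution near the rational curves}
Thanks to Lemma \ref{Liter}, it will be enough to study a leaf that contains a fixed point of $F$. Such a leaf is known to consist of fixed points (see \cite{A}, and \cite{AABZ} for flows).

\begin{lemma}\label{Lfix}
If $g_c$ has a fixed point, then $g_c=\mathrm{Id}_\R$.
\end{lemma}

\begin{proof}
Every $x\in\R$ is fixed by some $g_a$. Since $D_a(y,y)=S(y,y)+\alpha(a)$, Lemma \ref{Lcal} shows that $x$ is a global minimum point of $y\mapsto S(y,y)$. This function is therefore constant, and so is $y\mapsto D_c(y,y)$. The latter vanishes at one point, hence everywhere.
\end{proof}

Here is the main step.

\begin{proposition}\label{Pkey}
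Assume that $g_c=\mathrm{Id}_\R$. Let $s(x)=\partial_rF_1(x,\eta_c(x))$, and let $\mu$ be the probability measure on $\T$ with density proportional to $1/\sqrt{s}$. For every continuous $\psi:\T\to[-1,1]$ and every $\eps>0$, there is $\delta>0$ such that
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{i=0}^{n-1}\psi\big(g_a^i(x)\big)-\int_\T\psi\,d\mu\Big|\le2\eps$$
whenever $0<|a-c|<\delta$ and $x\in\R$.
\end{proposition}

\begin{proof}
Put $\ell=\int_0^1s^{-1/2}$ and $\phi(x)=\ell^{-1}\int_0^xs^{-1/2}$. Then $\phi$ is a $C^1$ diffeomorphism of $\R$ with $\phi(x+1)=\phi(x)+1$. The function $\chi=\psi\circ\phi^{-1}$ is $1$-periodic, with mean value $\int_\T\psi\,d\mu$.

\smallskip
\noindent\emph{The action is almost a square.}
By \eqref{Egen}, $\eta_c(x)=-\partial_1S(x,x)$ is $C^1$, so $D_c$ is $C^2$. Both $D_c$ and $\partial_2D_c$ vanish on the diagonal. Differentiating $\partial_2D_c(x,x)=0$ gives
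$$\partial_{22}D_c(x,x)=-\partial_{12}S(x,x)=1/s(x)=\ell^2\phi'(x)^2 .$$
By Taylor's formula and periodicity, $D_c(x,y)/(\phi(y)-\phi(x))^2$ tends to $\ell^2/2$ as $y-x\to0$, uniformly in $x$. Choose $\lambda$ with $\lambda<\ell^2/2<(1+\eps^2)\lambda$. There is then $\sigma>0$ such that $|\phi(y)-\phi(x)|\le\sigma$ implies
\begin{equation}\label{Esquare}
\lambda\big(\phi(y)-\phi(x)\big)^2\le D_c(x,y)\le(1+\eps^2)\lambda\big(\phi(y)-\phi(x)\big)^2 .
\end{equation}
We take $\sigma$ so small that $\chi$ varies by at most $\eps$ on intervals of length $\sigma$. We then choose $\delta$ such that $|\phi\circ g_a-\phi|\le\sigma$ for $|a-c|<\delta$.

\smallskip
\noindent\emph{The steps of an orbit are almost equal.}
Let $0<|a-c|<\delta$, $x\in\R$ and $n\ge1$. Set
$$t_i=\phi\big(g_a^i(x)\big),\qquad d_i=t_{i+1}-t_i,\qquad d=\frac{t_n-t_0}{n}.$$
All the sums below run over $0\le i<n$. As $a\neq c$, the periodic function $\phi\circ g_a-\phi$ never vanishes. So the $d_i$ all have the same sign, and $|t_n-t_0|\to\infty$ as $n\to\infty$.

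We apply \eqref{Emin} with $y_i=\phi^{-1}(t_0+id)$. Since $|d_i|\le\sigma$ and $|d|\le\sigma$, \eqref{Esquare} gives $\sum d_i^2\le(1+\eps^2)nd^2$. As $d$ is the mean of the $d_i$, this reads $\sum(d_i-d)^2\le\eps^2nd^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Esteps}
\sum|d_i-d|\le\eps\, n|d| .
\end{equation}

\smallskip
\noindent\emph{Birkhoff sums are almost Riemann sums.}
Using \eqref{Esteps}, the choice of $\sigma$ and the equality $\sum|d_i|=n|d|$, we get
$$\Big|d\sum\chi(t_i)-\int_{t_0}^{t_n}\chi\Big|\le\sum|d-d_i|+\sum\Big|d_i\,\chi(t_i)-\int_{t_i}^{t_{i+1}}\chi\Big|\le2\eps\, n|d| .$$
Dividing by $n|d|=|t_n-t_0|$ gives
$$\Big|\frac1n\sum\psi\big(g_a^i(x)\big)-\frac1{t_n-t_0}\int_{t_0}^{t_n}\chi\Big|\le2\eps .$$
As $n\to\infty$, the second term tends to the mean value of $\chi$.
\end{proof}

\subsection{Regularity of the generating function}
For $a<b$, let $m_{a,b}$ be the normalized area on the region between $\Gamma_a$ and $\Gamma_b$. It is an $f$-invariant probability measure. Its projection $\nu_{a,b}$ to $\T$ has density $(\eta_b-\eta_a)/(b-a)$.

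\begin{proposition}\label{Plimit}
Let $c\in\R$. When $a$ and $b$ both tend to $c$, with $a<b$, the measure $\nu_{a,b}$ converges weakly to a $g_c$-invariant probability measure $\mu_c$ without atoms.
\end{proposition}

\begin{proof}
The measures $m_{a,b}$ live in a fixed compact set, and their limit points are $f$-invariant and carried by $\Gamma_c$. Hence every limit point of $\nu_{a,b}$ is $g_c$-invariant. If $\rho(c)$ is irrational, unique ergodicity ends the proof.

Suppose that $\rho(c)=p/q$. By Lemma \ref{Liter}, all the above applies to $f^q$, with the same foliation and the lift $F^q-(p,0)$. The map $g_c^q-p$ has a fixed point, so it is the identity by Lemma \ref{Lfix}. We can thus use Proposition \ref{Pkey} for this lift. Let $\mu,\psi,\eps,\delta$ be as in that statement, and let $a<b$ belong to $(c-\delta,c+\delta)$. By invariance of $m_{a,b}$, for every $n\geq 1$,
$$\Big|\int\psi\,d\nu_{a,b}-\int\psi\,d\mu\Big|\le\int\Big|\frac1n\sum_{i=0}^{n-1}\psi\big(\pi_1f^{qi}(z)\big)-\int\psi\,d\mu\Big|\,dm_{a,b}(z).$$
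The integrand on the right is bounded by $2$. Its upper limit as $n\to\infty$ is at most $2\eps$ outside $\Gamma_c$, which has zero area. By Fatou's lemma, the left side is at most $2\eps$. So $\nu_{a,b}$ converges to $\mu_c:=\mu$, which has a density.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{TC1}]
For $x\in\R$, define $h_c(x)=\int_0^xd\mu_c$. This function is continuous and non-decreasing, and $h_c(x+1)=h_c(x)+1$. The invariance of $\mu_c$ means that $h_c\circ g_c-h_c$ is a constant. Since $h_c-\mathrm{Id}$ is bounded, iterating shows that this constant is $\rho(c)$.

Because $\mu_c$ has no atom, Proposition \ref{Plimit} gives, for every $x$,
\begin{equation}\label{Estrict}
\lim_{\substack{(a,b)\to(c,c)\\ a\ne b}}\frac{W_b(x)-W_a(x)}{b-a}=h_c(x).
\end{equation}
Taking $a=c$, we find that $\frac{\partial u}{\partial c}(x,c)$ exists and equals $h_c(x)-x$. In \eqref{Estrict} we may therefore let first $b\to a$ and then $a\to c$, which shows that $h_a(x)\to h_c(x)$. For $|x'-x|\le\tau$ we have
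$$h_a(x-\tau)\le h_a(x')\le h_a(x+\tau).$$
As $h_c$ is continuous, it follows that $h_a(x')\to h_c(x)$ when $(x',a)\to(x,c)$. Thus $\frac{\partial u}{\partial c}$ is continuous on $\A$. By definition of $u$, the other partial derivative is $\frac{\partial u}{\partial x}(x,c)=\eta_c(x)-c$, which is also continuous. So $u$ is $C^1$, and both items of the theorem hold.
\end{proof}

\begin{remk}
When $\rho(c)=p/q$, the proof identifies $h_c$ with the coordinate $\phi$ built from $f^q$. We thus recover from \cite{AZ} that $h_c$ is then a $C^1$ conjugacy, given by
$$h_c(x)=\Big(\int_0^1\frac{dt}{\sqrt{s_q(t)}}\Big)^{-1}\int_0^x\frac{dt}{\sqrt{s_q(t)}},\qquad s_q(t)=\partial_r(\pi_1\circ F^q)\big(t,\eta_c(t)\big).$$
\end{remk}

\section{Proof of Theorem \ref{THolder}}\label{SHolder}

By Lemma \ref{Llip}, the $\eta_c$ with $c\in I$ have a common Lipschitz constant $L$. For $a<b$ in $I$, the function $\Delta=\eta_b-\eta_a$ is positive and $2L$-Lipschitz, and its integral over $\T$ is $b-a$. Hence, for every $x$ and every $t\in(0,1]$,
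$$b-a\ge\int_x^{x+t}\Delta\ge t\,\Delta(x)-Lt^2 .$$
Taking $t=\sqrt{(b-a)/|I|}$, where $|I|$ is the length of $I$, we obtain
$$0<\eta_b(x)-\eta_a(x)\le\big(|I|^{1/2}+L\,|I|^{-1/2}\big)\sqrt{b-a}.$$
This proves the theorem. \qed

\end{document}
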